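\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem*{prob}{Problem}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\db}{\bar\partial}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\Ai}{A^\infty(\Omega)}

\title[Division and Extension up to the Boundary]{On Division and Extension of Holomorphic Functions Smooth up to the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a smoothly bounded pseudoconvex domain in $\C^n$ and let $\Psi$ be a matrix holomorphic near $\Om$. We ask when formal solvability of $\Psi g=f$ at the points of $\Om$ implies solvability in $\Ai$. For domains of finite type we give a complete answer, with no assumption on singularities. This happens if and only if $\Psi$ has closed range, and if and only if the local branches of the varieties associated with its cokernel satisfy a uniform \L ojasiewicz condition with respect to $\Om$. On domains of infinite type the condition is still sufficient, provided $\Psi$ is defined on a pseudoconvex neighborhood of $\Om$, but it need not be necessary. We also show that, in finite type, extension from a complex submanifold requires no separation condition at all.
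\end{abstract}

\maketitle

\section*{Introduction}

The division problem for holomorphic functions with smooth boundary values asks when an equation that can be solved with Taylor series can also be solved with functions. Let $\Omega$ be a bounded pseudoconvex domain of $\C^n$ with $C^\infty$ boundary, and let $\Ai$ be the Fr\'echet algebra of functions holomorphic in $\Omega$ and smooth on $\Om$. The simplest case is the unit disc. A nonzero function $\psi$, holomorphic near the closed disc, has finitely many zeros there, and it divides every element of $\Ai$ that vanishes at these points with at least the same multiplicities. In general, let $\Psi$ be a $q\times p$ matrix holomorphic near $\Om$. We say that $\Psi$ has the \emph{division property} in $\Ai$ if
\begin{equation}\label{div}
\Psi\Ai^p=\{f\in\Ai^q : T_af\in\Psi\,\C[[z-a]]^p\text{ for all }a\in\Om\},
\end{equation}
where $T_a$ denotes the Taylor series at $a$. This implies that $\Psi\Ai^p$ is closed.

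For $n\geq2$, property \eqref{div} can fail, because an analytic set $V$ may pass extremely close to $\Om$ without meeting it. Such behavior is ruled out by \L ojasiewicz's condition of \emph{regular situation}: either $V\cap\Om$ is empty, or there are $C$ and $N$ such that
\begin{equation}\label{regsit}
\dist(\zeta,V\cap\Om)^N\leq C\dist(\zeta,\Om)\quad\text{for }\zeta\in V\text{ near }\Om.
\end{equation}
De Bartolomeis and Tomassini \cite{BT} treated varieties that are smooth near the boundary of a strictly pseudoconvex domain. Amar \cite{Amar1,Amar2} proved division and extension theorems and gave examples of non-division. Further results, also for generators that are only smooth up to the boundary, are due to Gay and Sebbar \cite{GS} and to Hickel \cite{Hickel}. For arbitrary matrices, the most general criterion that we know is that of Bierstone and Milman \cite{BM87}. It asks for \eqref{regsit} along the terms of a filtration by analytic sets attached to $\Psi$, and it covers in particular all real-analytic boundaries. This criterion is only a sufficient one. Later work has dealt with other spaces, such as Carleman classes \cite{Th98}, $L^q$ and $BMO$ \cite{AM}, and Hardy spaces \cite{CGW}. To our knowledge, no necessary and sufficient condition for \eqref{div} was available for general $\Psi$, even on strictly pseudoconvex domains.

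We give such a condition for all domains of finite type in the sense of D'Angelo. It involves only the varieties $V$ associated with the cokernel of $\Psi$, embedded ones included, but it has to be read on each branch separately:
\begin{equation}\label{branch0}
\begin{gathered}
\text{for some $N$, for all $x\in\Om$ and all small $r$, every irreducible component}\\
\text{of $V\cap B(x,r)$ that meets $B(x,r^N)$ also meets $\Om$.}
\end{gathered}
\end{equation}
Theorem \ref{main} states that \eqref{div}, closedness of the range, and \eqref{branch0} are equivalent. No condition on the singular locus of $V$ is needed. We claim no novelty for nonsingular varieties in strictly pseudoconvex domains, where the role of \eqref{regsit} is known from the works just quoted.

To illustrate the result, let $\Lambda$ be a smooth convex function on $\mathbb R$, flat at $0$ and positive elsewhere, and consider the strictly pseudoconvex domain
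\begin{equation}\label{exdom}
\Omega=\{z\in\C^3:\re z_1+|z_1|^2+|z_2|^2+(\re z_3)^2+\Lambda(\im z_3)<0\}.
\end{equation}
The function $z_1^2-z_2^3$ generates a closed ideal of $\Ai$, although the singular locus of its zero set violates \eqref{regsit}. The ideals $(z_1z_2)$ and $(z_1z_2,z_2^2)$ are not closed, although their zero sets satisfy \eqref{regsit}.

The companion problem of extension from a submanifold has been solved under transversality or regular situation hypotheses \cite{Elgueta,Amar1,GS,BM87}. We show in theorem \ref{ext} that, in finite type, these hypotheses can simply be dropped.

The proofs run as follows. Flatness reduces division to the case of a prime ideal. Under \eqref{branch0}, a uniform form of Chevalley's lemma turns formal vanishing into decay along $V$, and the Ohsawa--Takegoshi theorem turns this decay into division. When \eqref{branch0} fails, the same extension theorem isolates a branch that misses $\Om$, and Catlin's weights localize the resulting obstruction. Part of the argument works for Whitney functions on any compact set, and gives a necessary and sufficient condition there too (theorem \ref{whit}).

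\section{Preliminaries and Division on Compact Sets}

\subsection{Notation}\label{nota}
Let $K$ be a compact subset of a connected pseudoconvex open set $U\subset\C^n$, and let $\Psi$ be holomorphic on $U$. We put $d(z)=\dist(z,K)$. Fix a connected compact semianalytic set $L\subset U$ that has a basis of pseudoconvex neighborhoods and whose interior $L^\circ$ contains $K$. A component of a large sublevel set of a real-analytic strictly plurisubharmonic exhaustion of $U$ will do. The ring $R=\OO(L)$ of germs along $L$ is a Noetherian domain \cite{Frisch}.

The space $\E(K)$ of Whitney functions is the quotient of $C^\infty(\C^n)$ by the functions flat on $K$. We write $\|\cdot\|_k$ for the quotient of the $C^k$ norm, and $\F_a$ for $\C[[z-a,\bar z-\bar a]]$. The matrix $\Psi$ has the division property in $\E(K)$ if $\Psi\E(K)^p$ contains every $f$ such that $T_af\in\Psi\F_a^p$ for all $a\in K$. An ideal has this property if a row of its generators does.

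A \emph{cutoff at scale $r$} is a smooth function with values in $[0,1]$ whose derivatives of order $k$ are $O(r^{-k})$. The constants in $\lesssim$ may depend on the data and on all exponents and orders chosen so far. They never depend on variable points or on the small parameters $r,\delta,t$.

\subsection{Flatness and associated varieties}
We use Malgrange's theorem \cite[Ch.~VI]{Malgrange} in the following form. If $B$ is a matrix of real-analytic functions on an open set, a smooth vector belongs to the range of $B$ on smooth vectors as soon as its Taylor series is in the formal range of $B$ at each point. In particular the range is closed, and the open mapping theorem gives solutions with estimates. The next lemma is classical.

\begin{lem}\label{flat}
The $R$-modules $\F_a$, for $a\in L$, and $\E(K)$ are flat.
\end{lem}

\begin{proof}
Let $B,B'$ be matrices over $R$ with $\ker B'=\operatorname{im}B$. By Cartan's theorems A and B, the same equality holds over $\OO_a$, hence over $\F_a$. Now let $g$ be smooth, with compact support in $L^\circ$, and suppose that $B'g$ is flat on $K$. By \cite[Ch.~V, 2.4]{Tougeron}, $B'g=\alpha f$, where $f$ and the scalar function $\alpha$ are smooth and flat on $K$, and $\alpha>0$ off $K$. Then $f$ is formally in the range of $B'$ everywhere, so $f=B'g'$. Since $B'(g-\alpha g')=0$, the vector $g-\alpha g'$ is formally, hence actually, in the range of $B$. Finally, $\alpha g'$ is zero in $\E(K)$.
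\end{proof}

Each prime $\pp$ of $R$ consists of the germs that vanish on an irreducible analytic subset $V$ of some pseudoconvex neighborhood of $L$. By theorem A, a system of generators $\psi=(\psi_1,\ldots,\psi_\nu)$ of $\pp$ generates the ideal sheaf $\mathcal I_V$ at each point of $L$. The \emph{associated varieties} of $\Psi$ are the sets $V$ that correspond to the associated primes of $R^q/\Psi R^p$. For a radical ideal they are the irreducible components of the zero set.

\begin{lem}\label{red}
\textup{(a)} If all associated primes of $R^q/\Psi R^p$ have the division property in $\E(K)$, so does $\Psi$.

\textup{(b)} Let $\mathcal B$ be a Fr\'echet $R$-algebra that is flat over $R$. If $\Psi\mathcal B^p$ is closed, so is $\pp\mathcal B$ for each associated prime $\pp$.
\end{lem}

\begin{proof}
For a finitely generated $R$-module $\M$, let $\mathcal N(\M)$ be the set of elements of $\M\otimes\E(K)$ that vanish in $\M\otimes\F_a$ for all $a\in K$. By lemma \ref{flat}, the functor $\mathcal N$ is left exact. For $\M=R^q/\Psi R^p$, the division property means that $\mathcal N(\M)=0$.

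Suppose $\M\neq0$, let $\pp$ be maximal among its associated primes, and let $\M'$ be the submodule annihilated by $\pp$. It is a nonzero torsion-free $R/\pp$-module, so it embeds in a free one, and $\mathcal N(\M')=0$. Multiplication by the generators of $\pp$ embeds $\M/\M'$ in $\M^\nu$, so $\M/\M'$ has no new associated primes. Noetherian induction gives (a).

For (b), choose $v\in R^q$ whose class in $\M$ has annihilator $\pp$. By flatness, $\pp\mathcal B=\{f\in\mathcal B: fv\in\Psi\mathcal B^p\}$.
\end{proof}

\subsection{Two estimates on analytic sets}
The Ohsawa--Takegoshi--Manivel theorem \cite{Dem00} contains the following statement. Let $D$ be a bounded pseudoconvex open set, $\varphi$ a plurisubharmonic function on $D$, and $\xi:D\to\C^c$ a holomorphic map with $|\xi|\leq1/e$ that has rank $c$ along $\xi^{-1}(0)$. Then each holomorphic function $v$ on $\xi^{-1}(0)$ for which the right side below is finite has an extension $G\in\OO(D)$ with
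\begin{equation}\label{OT}
\int_D|G|^2e^{-\varphi}\leq C\int_{\xi^{-1}(0)}\frac{|v|^2e^{-\varphi}}{|d\xi_1\wedge\cdots\wedge d\xi_c|^2},
\end{equation}
where $C$ depends only on $n$ and $c$.

\begin{lem}\label{OTlem}
Let $V$ be a nowhere dense analytic subset of a pseudoconvex neighborhood $U'$ of $L$. Let $z_0$ be a regular point of $V$, and $V_0$ the irreducible component through $z_0$. There is $h\in\OO(U')$ with $h(z_0)\neq0$ and with the following properties. The set $V^*=V\setminus h^{-1}(0)$ is nonsingular and contained in $V_0$. For every pseudoconvex open set $D\subset L$ and every square integrable $v\in\OO(V^*\cap D)$, there is $G\in\OO(D)$, equal to $hv$ on $V^*\cap D$ and to $0$ on the components other than $V_0$, such that
\[
\|G\|_{L^2(D)}\leq C\|v\|_{L^2(V^*\cap D)}.
\]
The constant $C$ does not depend on $D$ or $v$.
\end{lem}

\begin{proof}
Let $c$ be the codimension of $V_0$. Choose $\xi\in\OO(U')^c$, vanishing on $V$, such that $|\xi|\leq1/e$ on $L$ and some maximal minor $J$ of $d\xi$ is nonzero at $z_0$. Choose $h_1\in\OO(U')$ that vanishes on the components of $\xi^{-1}(0)$ other than $V_0$, but not at $z_0$. Put $h=h_1^2J$. On the pseudoconvex set $D\setminus h^{-1}(0)$, the zero set of $\xi$ is $V^*\cap D$. Extend $h_1Jv$ by \eqref{OT} with $\varphi=0$. Being square integrable, the extension continues across $h^{-1}(0)$. Multiply it by $h_1$.
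\end{proof}

Now let $V$ be irreducible. Let $\pi:\widetilde V\to V$ be its normalization, $\tau:Y\to\widetilde V$ a resolution of singularities, and $\sigma=\pi\circ\tau$. We only use relatively compact parts of $Y$, on which we fix a metric and finitely many charts. If $B$ is a ball, each irreducible component $Z$ of $V\cap B$ is the image of a connected component $Y_Z$ of $\sigma^{-1}(B)$.

We need the uniform version of Chevalley's lemma, which builds on Izumi's inequality and is due to Adamus, Bierstone and Milman \cite[Theorem 1.1]{ABM}. It applies to analytic maps that are regular in the sense of Gabrielov. The map $\sigma:Y\to\C^n$ is regular, since its image lies in $V$ and its generic rank is $\dim V$. The result reads as follows: for each compact subset of $Y$ and each $i$, there is $k\geq i$ such that, at every point $y$ of this subset and for every formal series $P$ at $\sigma(y)$,
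\begin{equation}\label{chev}
\operatorname{ord}_y(P\circ\sigma)\geq k\quad\Longrightarrow\quad P\in\ker\hat\sigma_y^*+\hat{\mathfrak m}_{\sigma(y)}^{\,i}.
\end{equation}

\begin{lem}\label{prop}
For each $\ell$ there is $m\geq\ell$ with the following property. Let $x\in K$, let $r$ be small, and let $Z$ be an irreducible component of $V\cap B(x,r)$. Let $P\in R$ satisfy $|P|\leq1$ on $L$ and $P\in\mathcal I_{V,a}+\mathfrak m_a^m$ for some $a\in Z$. Then $|P|\lesssim r^\ell$ on $Z$.
\end{lem}

\begin{proof}
Choose finitely many generators $b_j$ of the $R$-module of sections of $\pi_*\OO_{\widetilde V}$ over $L$. Each satisfies a monic equation $Q_j(z,b_j)=0$ over $R$, of degree at most some $\kappa$. Put $\Phi=(\sigma,(b_j\circ\tau)_j)$. Then $\Phi(y)=\Phi(y')$ if and only if $\tau(y)=\tau(y')$.

On $Y_Z$ we have $|Q_j(x,b_j\circ\tau)|\lesssim r$. So $b_j\circ\tau$ stays within $O(r^{1/\kappa})$ of the roots of $Q_j(x,\cdot)$. As $Y_Z$ is connected, $\Phi(Y_Z)$ has diameter $O(r^{1/\kappa})$. Apply \L ojasiewicz's inequality to $\Phi(y)-\Phi(y')$. It gives $\alpha>0$, depending only on $V$, such that any $y,y'\in Y_Z$ lie within $O(r^\alpha)$ of points $y_1,y_1'$ with $\tau(y_1)=\tau(y_1')$.

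The completed local rings of $\widetilde V$ are domains and $\tau$ has generic rank $\dim V$. Hence $\hat\tau_y^*$ is injective, and $\ker\hat\sigma_y^*$ depends only on $\tau(y)$. Choose $i$ with $\alpha i\geq\ell$, and then $k$ as in \eqref{chev}. Let $J_k(P,y)$ be the Euclidean norm of the derivatives of $P\circ\sigma$ of order less than $k$ at $y$, taken in a chart. If $\tau(y_1)=\tau(y_1')$, then $J_k(P,y_1)=0$ implies $J_i(P,y_1')=0$. Both quantities depend only on the Taylor polynomial of $P$ of degree less than $k$ at $\sigma(y_1)$, and this polynomial is bounded. We may therefore apply \L ojasiewicz's inequality on a compact semianalytic set of triples consisting of $y_1$, $y_1'$ and a polynomial. It gives $\theta>0$, independent of $m$, such that
\[
J_i(P,y_1')\lesssim J_k(P,y_1)^\theta.
\]
Choose $m\geq\ell$ with $\theta\alpha(m-k)\geq\ell$. Take $y\in Y_Z$ above $a$, and any $y'\in Y_Z$. Since $P\circ\sigma$ vanishes to order $m$ at $y$, we have $J_k(P,y_1)\lesssim r^{\alpha(m-k)}$. Taylor's formula at $y_1'$ now gives
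\[
|P(\sigma(y'))|\lesssim J_i(P,y_1')+r^{\alpha i}\lesssim r^\ell.\qedhere
\]
\end{proof}

\subsection{Branchwise regularity and Whitney functions}
We say that $V$ is \emph{branchwise regular} with respect to $K$ if there are $N\geq1$ and $r_0>0$ such that, for $x\in K$ and $0<r<r_0$, every irreducible component of $V\cap B(x,r)$ that meets $B(x,r^N)$ also meets $K$. Points and open sets always have this property. The next lemma describes what goes wrong without it.

\begin{lem}\label{test}
Let $\pp=(\psi)$ be a prime whose variety $V$ is not branchwise regular. There is an integer $\mu$ such that, for each $\eta\in(0,1)$, one can find arbitrarily small $\delta>0$, points $x\in K$ and $\zeta\in V$ with $|x-\zeta|=d(\zeta)=\delta$, and a holomorphic function $G$ on $B(\zeta,\delta^\eta)$ with the following properties.

\textup{(i)} One has $\|G\|_{L^2}\lesssim1$, and $G\in\mathcal I_{V,z}$ at each point $z$ of this ball with $d(z)<\delta^2$.

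\textup{(ii)} Suppose $\delta^{1/(2n+2)}\leq t\leq\delta^\eta$. Let $u$ be holomorphic on $B(x,t/8)$, with $u(x)=1$ and $|u|\lesssim t^{-n}$. If $g\in\E(K)^\nu$ satisfies $T_x(uG)=T_x(\psi\cdot g)$, then
\begin{equation}\label{obst}
t^{\mu+1}\lesssim\delta\,\big(t^{-2n}+\|g\|_\mu\big).
\end{equation}
\end{lem}

\begin{proof}
Fix $N\geq2/\eta$. There are arbitrarily small $r$, a point $x_0\in K$, and a component $Z_0$ of $V\cap B(x_0,r)$ that misses $K$ and contains a point $\zeta_0\in B(x_0,r^N)$. Given $\zeta_j$, put $\delta_j=d(\zeta_j)$. If $Z_0\cap B(\zeta_j,\delta_j^\eta)$ contains a point where $d<\delta_j^2$, call it $\zeta_{j+1}$. Since $\sum_j\delta_j^\eta\leq2r^2$, all these balls stay in $B(x_0,r/2)$. There $d$ has a positive lower bound on $Z_0$, so the process stops. Let $\zeta$ be the last point, $\delta=d(\zeta)$, and $x$ a point of $K$ nearest to $\zeta$. Let $Z$ be an irreducible component of $Z_0\cap B(\zeta,\delta^\eta)$ through $\zeta$. It is a component of $V\cap B(\zeta,\delta^\eta)$, and $d\geq\delta^2$ on $Z$.

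Fix $h$ as in lemma \ref{OTlem}. The indicator function of $Z$ is locally constant on $V^*\cap B(\zeta,\delta^\eta)$, and $V\cap L$ has finite volume. We thus obtain $G$ with $\|G\|_{L^2}\lesssim1$, equal to $h$ on $Z$ and to $0$ on the other components of $V\cap B(\zeta,\delta^\eta)$. This proves (i).

Let $\mu$ bound the order of vanishing of $h\circ\sigma$ on $\sigma^{-1}(L)$. By compactness, its derivatives of order at most $\mu$ have a common positive lower bound in norm there. Apply Cauchy's inequalities on a ball of radius $c\delta$ in $Y$, with $c$ a small constant, centered at a point of $Y_Z$ above $\zeta$. We get
\begin{equation}\label{lower}
\sup_{Z\cap B(\zeta,\delta)}|G|\gtrsim\delta^\mu.
\end{equation}

Under the hypotheses of (ii), let $Q$ be the holomorphic part of the Taylor polynomial of $g$ of degree $\mu$ at $x$. The function $H=uG-\psi\cdot Q$ is holomorphic on $B(x,t/8)$, vanishes to order $\mu+1$ at $x$, and is $O(t^{-2n}+\|g\|_\mu)$. By the Schwarz lemma,
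\[
|H|\lesssim(\delta/t)^{\mu+1}\big(t^{-2n}+\|g\|_\mu\big)\quad\text{on }B(x,2\delta).
\]
On the same ball, $|u-1|\lesssim\delta t^{-n-1}\leq\delta^{1/2}$. Since $H=uG$ on $V$, comparison with \eqref{lower} gives \eqref{obst}.
\end{proof}

\begin{thm}\label{whit}
For $K$ and $\Psi$ as in subsection \ref{nota}, the following are equivalent:

\textup{(a)} $\Psi\E(K)^p$ is closed in $\E(K)^q$;

\textup{(b)} $\Psi$ has the division property in $\E(K)$;

\textup{(c)} all associated varieties of $\Psi$ are branchwise regular with respect to $K$.
\end{thm}

\begin{proof}
Submodules of $\F_a^q$ are closed for coefficientwise convergence, so (b) implies (a).

Assume (c). By lemma \ref{red}, it is enough to prove (b) for a prime $\pp=(\psi)\neq0$ whose variety $V$ is branchwise regular. Let $f$ be a smooth function, supported in a small neighborhood of $K$, with $T_af\in\pp\F_a$ for all $a\in K$.

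\begin{claim}
For all $\beta$ and $M$, one has $|\db^\beta f|\lesssim d^M$ on $V$.
\end{claim}

Since $\psi$ is holomorphic, $\db^\beta f$ satisfies the same hypothesis as $f$, so we may take $\beta=0$. Clearly $f=0$ on $V\cap K$. Let $\zeta\in V$ with $d(\zeta)>0$ small, let $x\in K$ be a nearest point, and put $r=(2d(\zeta))^{1/N}$. A component $Z$ of $V\cap B(x,r)$ through $\zeta$ contains a point $a\in K$. Let $m$ be given by lemma \ref{prop} for $\ell=\lceil NM\rceil$. Write the Taylor polynomial of $f$ at $a$, of degree less than $2m$, as $\sum_\gamma(\bar z-\bar a)^\gamma P_\gamma(z)$ with holomorphic polynomials $P_\gamma$. These are bounded, and $P_\gamma\in\mathcal I_{V,a}+\mathfrak m_a^{2m-|\gamma|}$. At $\zeta$, the terms with $|\gamma|\leq m$ are $O(r^\ell)$ by the lemma. The other terms and the remainder are $O(r^m)$. This proves the claim.

We now take $h$ as in lemma \ref{OTlem} and divide $hf$. Passing from a separation inequality to a division by way of flat functions and one determinantal multiplier is a device also used, for ultradifferentiable germs, in \cite[Theorem 1]{Th07}. Let $(\chi_j)$ be a Whitney partition of unity on $\C^n\setminus K$, where $\chi_j$ is a cutoff at scale $d_j=d(x_j)$ supported in $B(x_j,d_j/4)$. Keep only the indices with $\chi_jf\neq0$. Then $B_j=B(x_j,d_j/2)$ lies in $L$, and $d_j\to0$.

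Fix $j$ and $M$. Let $T=\sum_\beta(\bar z-\bar x_j)^\beta P_\beta(z)$ be the Taylor polynomial of $f$ at $x_j$ of degree less than $M$. Taylor's formula in the variable $\bar z$ gives
\[
\beta!\,P_\beta=\sum_\gamma\frac{(\bar x_j-\bar z)^\gamma}{\gamma!}\,\db^{\beta+\gamma}T.
\]
By the claim, $|\db^\gamma T|\lesssim d_j^{M-|\gamma|}$ on $V\cap B_j$ for $|\gamma|<M$. Hence $|P_\beta|\lesssim d_j^{M-|\beta|}$ there. Lemma \ref{OTlem} provides $G_\beta\in\OO(B_j)$, equal to $hP_\beta$ on $V\cap B_j$, with $\|G_\beta\|_{L^2}\lesssim d_j^{M-|\beta|}$. Put
\[
e_j=\chi_j\Big(h(f-T)+\sum_\beta(\bar z-\bar x_j)^\beta G_\beta\Big).
\]
Then $\chi_jhf-e_j$ belongs to $\pp C^\infty(L^\circ)$. By Cauchy's inequalities, $\|e_j\|_{C^k}\lesssim d_j^{M-n-k}$ for $k\leq M$.

Now let $M$ depend on $j$ and tend to infinity slowly enough. Then $\|e_j\|_{C^k}=O(d_j^m)$ for all $k$ and $m$, so $e=\sum e_j$ is smooth and flat on $K$. The function $hf-e$ is formally in the ideal at each point of $L^\circ$: off $K$ by construction, and on $K$ by hypothesis. By Malgrange's theorem, $hf\in\pp\E(K)$. Multiplication by $h$ is injective on $R/\pp$, hence on $\E(K)/\pp\E(K)$ by lemma \ref{flat}. Thus $f\in\pp\E(K)$, and (b) holds.

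Finally, assume (a), and suppose that the variety of an associated prime $\pp=(\psi)$ is not branchwise regular. Let $\mu$ be as in lemma \ref{test}. By lemma \ref{red} and the open mapping theorem, there is $k\geq\mu$ such that each $f\in\pp\E(K)$ equals $\psi\cdot g$ with $\|g\|_\mu\lesssim\|f\|_k$. Put
\begin{equation}\label{gamma}
\gamma=\frac1{2(\mu+1+2n+k)}.
\end{equation}
Apply lemma \ref{test} with $\eta=\gamma$, $t=\delta^\gamma$ and $u=1$. Let $\chi$ be a cutoff at scale $t$, equal to $1$ on $B(\zeta,t/2)$ and supported in $B(\zeta,3t/4)$. Let $\theta$ be a cutoff equal to $1$ near $K$ and supported in $\{d<\delta^2\}$. By (i), $\theta\chi G$ is formally in the ideal everywhere, so $\chi G\in\pp\E(K)$. Hence $\chi G=\psi\cdot g$ with $\|g\|_\mu\lesssim t^{-n-k}$. Then \eqref{obst} gives $\delta^{1/2}\lesssim\delta$, which is false for small $\delta$.
\end{proof}

\section{A Theorem of Division up to the Boundary}

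\subsection{Pseudoconvex domains and weights}
From now on $K=\Om$, where $\Omega$ is a bounded pseudoconvex domain with $C^\infty$ boundary. Thus $\E(K)=C^\infty(\Om)$. Let $\E^{0,i}$ be the space of $(0,i)$-forms with coefficients in $\E(K)$. By Kohn's theorem \cite{Kohn}, the sequence
\begin{equation}\label{dolb}
0\to\Ai\to\E(K)\xrightarrow{\db}\E^{0,1}\xrightarrow{\db}\cdots\xrightarrow{\db}\E^{0,n}\to0
\end{equation}
is exact. Its use in this context is well known; see \cite{Nagel,GS,BM87}.

\begin{lem}\label{kohn}
The $R$-module $\Ai$ is flat, and
\begin{equation}\label{cap}
\Psi\E(K)^p\cap\Ai^q=\Psi\Ai^p.
\end{equation}
Moreover, given $\psi\in R^\nu$ and $k$, there is $k'$ with the following property. If $\alpha\in(\E^{0,1})^\nu$ and $\db(\psi\cdot\alpha)=0$, there is $\beta\in\E(K)^\nu$ with $\db(\psi\cdot\beta)=\psi\cdot\alpha$ and $\|\beta\|_k\lesssim\|\alpha\|_{k'}$.
\end{lem}

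\begin{proof}
The maps in \eqref{dolb} are $R$-linear, and the kernel of a surjection between flat modules is flat. Starting from the right, we see that all kernels in \eqref{dolb} are flat, and that \eqref{dolb} stays exact after tensoring with any module. Tensoring with $R^q/\Psi R^p$ gives \eqref{cap}. Tensoring with the ideal $(\psi)$ gives the existence of $\beta$. The estimate follows from the open mapping theorem, applied to the projection $(\alpha,\beta)\mapsto\alpha$ on the closed space of pairs with $\db(\psi\cdot\beta)=\psi\cdot\alpha$.
\end{proof}

Let $\varrho$ be the signed distance to $\partial\Omega$, negative in $\Omega$. Finite type enters only through Catlin's theorem \cite[Theorem 9.2]{Catlin}. It says that each point of finite type has a neighborhood $W$ and an exponent $\varepsilon_0>0$ such that, for small $s$, there is a smooth plurisubharmonic function $\lambda_s:\Omega\cap W\to[0,1]$ whose complex Hessian is at least $s^{-\varepsilon_0}$ on $\{-s<\varrho<0\}$. We need a version that reaches outside $\Omega$. Constructions of this kind go back to Sibony \cite{Sibony} and Cho \cite{Cho}.

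\begin{lem}\label{weight}
Let $\Omega$ be of finite type. There is $\varepsilon\in(0,1]$ such that, for small $t$, the shell $S_t=\{-\sqrt t<\varrho<t/2\}$ carries a continuous function $w_t$ for which $w_t-t^{-\varepsilon}|z|^2$ is plurisubharmonic and
\begin{equation}\label{wt}
0\leq w_t+\log(1-\varrho/t)\leq1/10.
\end{equation}
The open set $D_t=\Omega\cup\{w_t<1/2\}$ is pseudoconvex, one has $w_t<1/2$ on $D_t\cap S_t$, and $\{\varrho\leq t/4\}\subset D_t\subset\{\varrho<2t/5\}$.
\end{lem}

\begin{proof}
Put $c=1/100$. Cover $\partial\Omega$ by finitely many balls $B_i$ so small that Catlin's functions $\lambda^i_s$ exist on $\Omega\cap3B_i$, with a common exponent $\varepsilon_0\leq1$, and that the derivative of $\varrho$ along a fixed unit vector $n_i$ is at least $1-c$ on $3B_i$. For $z\in S_t\cap2B_i$, put
\[
w^i(z)=c\,\lambda^i_{2\sqrt t}(z-tn_i)-\log\big(-\varrho(z-tn_i)/t\big).
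\]
With $b=1-\varrho(z)/t>1/2$, the argument of the logarithm lies in $[b-c,b]$. Hence $0\leq w^i+\log b\leq4c$. By Oka's lemma, $-\log(-\varrho)$ is plurisubharmonic on $\Omega$, so the Hessian of $w^i$ is at least $c(2\sqrt t)^{-\varepsilon_0}$.

Choose cutoffs $\chi_i$, supported in $2B_i$ and equal to $1$ on $B_i$. Let $w_t$ be the maximum of those functions $w^i+5c\chi_i$ that are defined at the given point. The $i$th function does not attain the maximum where $\chi_i=0$. So $w_t$ has the required properties, with $\varepsilon=\varepsilon_0/3$. By \eqref{wt}, $w_t<1/2$ where $\varrho\leq t/4$ and $w_t>1/2$ where $\varrho\geq2t/5$. The assertions on $D_t$ follow.
\end{proof}

In particular, in finite type, $\Om$ has a basis of pseudoconvex neighborhoods. The weights also provide a substitute for peak functions.

\begin{lem}\label{peak}
Let $\Omega$ be of finite type and let $M>0$. For $x\in\partial\Omega$ and small $t$, there is $u\in\OO(D_t)$ with
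\[
u(x)=1,\qquad\|u\|_{L^2(D_t)}\lesssim1,\qquad\|u\|_{L^2(D_t\setminus B(x,t^{\varepsilon/4}))}\lesssim t^M.
\]
\end{lem}

\begin{proof}
On $D_t\cap S_t$, put
\[
\varphi=4M\max\big\{w_t-t^{-\varepsilon}|z-x|^2,\ 1+\tfrac12\log t\big\}.
\]
By \eqref{wt}, the constant term is the larger one near $\{\varrho=-\sqrt t\}$. So $\varphi$ extends by this constant to a plurisubharmonic function on $D_t$. We have $\varphi(x)\geq0$ and $\varphi\leq2M$. Outside $B(x,t^{\varepsilon/4})$ we have $e^\varphi=e^{4M}t^{2M}$. Now apply \eqref{OT} with $v=1$ and with $\xi$ a fixed small multiple of $z-x$.
\end{proof}

\subsection{The main result}

\begin{thm}\label{main}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with $C^\infty$ boundary, and let $\Psi$ be a $q\times p$ matrix holomorphic on a pseudoconvex neighborhood of $\Om$. Consider the following conditions:

\textup{(1)} all associated varieties of $\Psi$ are branchwise regular with respect to $\Om$;

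\textup{(2)} $\Psi$ has the division property in $\Ai$;

\textup{(3)} $\Psi\Ai^p$ is closed in $\Ai^q$.

\noindent Then \textup{(1)} implies \textup{(2)}, and \textup{(2)} implies \textup{(3)}. If $\Omega$ is of finite type, then $\Psi$ need only be holomorphic near $\Om$, the three conditions are equivalent, and they hold if and only if $\Psi C^\infty(\Om)^p$ is closed.
\end{thm}

\begin{proof}
Theorem \ref{whit} and \eqref{cap} show that (1) implies (2), and (2) clearly implies (3). In view of theorem \ref{whit} and lemma \ref{weight}, it remains to show that (3) implies (1) in finite type.

Suppose that (3) holds and that the variety of an associated prime $\pp=(\psi)$ is not branchwise regular. By lemmas \ref{red} and \ref{kohn}, $\pp\Ai$ is closed. We choose the constants in the following order. Take $\mu$ from lemma \ref{test}. Take $k\geq\mu$ such that each $f\in\pp\Ai$ equals $\psi\cdot g$ with $\|g\|_\mu\lesssim\|f\|_k$. Take $k'$ from lemma \ref{kohn}. Define $\gamma$ by \eqref{gamma}, and put $\eta=\gamma\varepsilon/8$. A large number $M$ will be fixed below, independently of $\delta$.

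Let $\delta,x,\zeta,G$ be given by lemma \ref{test}; note that $x\in\partial\Omega$. Put
\[
t=\delta^\gamma,\qquad s=\delta^\eta=t^{\varepsilon/8},
\]
and take $u$ from lemma \ref{peak}. By Cauchy's inequalities, the derivatives of $u$ of order $j$ are $O(t^{-n-j})$ on $\{d\leq t/8\}$. As $s$ is much larger than $t^{\varepsilon/4}$, they are $O(t^{M-n-j})$ on $\{d\leq t/8\}\setminus B(\zeta,s/3)$.

Let $\chi$ be a cutoff at scale $s$, equal to $1$ on $B(\zeta,s/2)$ and supported in $B(\zeta,3s/4)$. Let $\theta$ be a cutoff at scale $\delta^2$, equal to $1$ near $K$ and supported in $\{d<\delta^2\}$. Put $f_0=\chi uG\in\E(K)$. As in the proof of theorem \ref{whit}, $f_0\in\pp\E(K)$. Moreover
\[
\|f_0\|_k\lesssim t^{-2n-k}.
\]

We now make $f_0$ holomorphic without leaving the ideal. The coefficients of the form $\theta G\db\chi$ are formally in the ideal at every point, and their derivatives of order $j$ are $O(\delta^{-2j-n-1})$. By Malgrange's theorem and the open mapping theorem,
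\[
\theta G\db\chi=\psi\cdot\omega,\qquad\|\omega\|_{k'}\lesssim\delta^{-c},
\]
where $c$ depends only on $\psi$ and $k'$. Let $\widetilde\chi$ be a cutoff at scale $s$, equal to $0$ on $B(\zeta,s/3)$ and to $1$ outside $B(\zeta,s/2)$. Put $\alpha=\widetilde\chi u\omega$. Then $\psi\cdot\alpha=\db f_0$ in $\E^{0,1}$, and
\[
\|\alpha\|_{k'}\lesssim t^{M-n-k'}\delta^{-c}.
\]
Fix $M=n+k'+c/\gamma$, so that the right side equals $1$. Lemma \ref{kohn} gives $\beta$ with $\|\beta\|_k\lesssim1$ such that $f=f_0-\psi\cdot\beta$ is holomorphic. By \eqref{cap}, $f\in\pp\Ai$. Hence $f=\psi\cdot g$ with $\|g\|_\mu\lesssim t^{-2n-k}$.

Since $\chi=1$ near $x$, we have $T_x(uG)=T_x(\psi\cdot(g+\beta))$. Inequality \eqref{obst}, applied to $g+\beta$, gives $t^{\mu+1+2n+k}\lesssim\delta$. By \eqref{gamma}, this says that $\delta^{1/2}\lesssim\delta$, a contradiction.
\end{proof}

\begin{rem}\label{extrem}
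Under (1), one also gets an extension theorem. Let $f\in\E(K)^q$, and suppose that the coefficients of $\db f$ are formally in the range of $\Psi$ at each point of $\Om$. By theorem \ref{whit}, they lie in $\Psi\E(K)^p$. Tensoring \eqref{dolb} with $R^q/\Psi R^p$, we find that $f\in\Ai^q+\Psi\E(K)^p$.
\end{rem}

\subsection{The particular case of locally irreducible varieties}\label{unib}
Branchwise regularity always implies \eqref{regsit}. The converse holds if $V$ is locally irreducible at all points near $\Om$, for instance if it is smooth or normal. Indeed, let $\zeta\in V\cap B(x,r^{N'})$ with $x\in\Om$. By \eqref{regsit}, there is $a\in V\cap\Om$ with $|\zeta-a|\lesssim r^{N'/N}$. Nearby points of the compact semianalytic set $V\cap L$ are joined in it by paths of length $O(|\zeta-a|^\alpha)$, for a fixed $\alpha>0$ \cite[Theorem 6.10]{BM88}. If $N'$ is large, such a path stays in $B(x,r)$. Finally, the connected components of $V\cap B(x,r)$ are irreducible. Thus, on a domain of finite type, \emph{the ideal of a locally irreducible variety generates a closed ideal of $\Ai$ if and only if the variety satisfies \eqref{regsit}}.

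If $\partial\Omega$ is real-analytic, every $V$ is branchwise regular. This follows from \L ojasiewicz's inequality $\dist(y,\sigma^{-1}(\Om))^N\lesssim d(\sigma(y))$ on $Y$, since small balls of $Y$ are connected. We recover in this way the division theorem of \cite{BM87} for such domains.

\subsection{Extension from submanifolds}
The next result shows that extension behaves better than division. Its proof solves $\db$ on a shrinking sequence of pseudoconvex neighborhoods, a method due to Dufresnoy \cite{Dufresnoy}. Here the intersections of these neighborhoods with the submanifold need not stay polynomially close to its trace on $\Om$, and the weights $w_t$ make up for this.

\begin{thm}\label{ext}
Let $\Omega$ be a smoothly bounded pseudoconvex domain of finite type, and let $X$ be a closed complex submanifold, of positive codimension, of a neighborhood of $\Om$. Let $f\in C^\infty(X)$, and suppose that $\db f$ is flat on $E=X\cap\Om$. Then there is $F\in\Ai$ whose Taylor series, restricted to $X$, coincides with that of $f$ at every point of $E$.
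\end{thm}

\begin{proof}
We may assume that $X$ is closed in $U$ and that $E\neq\emptyset$. Fix an integer $N\geq3/\varepsilon$. For $j$ at least some large $j_0$, put $\delta_j=2^{-j}$, $t_j=\delta_j^N$, and
\[
X_j=X\cap D_{t_j},\qquad W_j=\{z\in X_j:\dist(z,E)<\delta_j\}.
\]
The sets $D_{t_j}$ decrease and lie in $L$. Choose cutoffs $\kappa_j,\kappa_j'$ at scale $\delta_j$ such that $\kappa_j'=1$ where $\dist(\cdot,E)\leq\delta_j/2$, $\kappa_j=1$ near the support of $\kappa_j'$, and $\kappa_j$ is supported in $\{\dist(\cdot,E)<\delta_j\}$. On $D_{t_j}\cap S_{t_j}$, put
\[
\varphi_j=8\log(1/\delta_j)\,\max\big\{w_{t_j}+\tfrac12-\kappa_j',\,0\big\}.
\]
This function is plurisubharmonic, because $t_j^{-\varepsilon}\geq\delta_j^{-3}$ and the Hessian of $\kappa_j'$ is $O(\delta_j^{-2})$. By \eqref{wt}, it vanishes where $\varrho\leq-t_j$, so it extends by $0$ to $D_{t_j}$. We have $1\leq e^{\varphi_j}\leq\delta_j^{-8}$ everywhere, and $\varphi_j=0$ on $W_{j+1}$. A point of $X_j$ in the support of $\db\kappa_j$ is not in $E$, hence not in $\Om$. At such a point $w_{t_j}\geq0$ and $\kappa_j'=0$, so $e^{-\varphi_j}\leq\delta_j^4$.

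We construct functions $r_j\in C^\infty(X_j)\cap L^2(X_j)$ with $\db r_j=\db f$, starting from $r_{j_0}=f$. Put $\epsilon_j=\|r_j\|_{L^2(W_j)}$. The manifolds $X_j$ are Stein, and their Ricci curvature for the induced metric is uniformly bounded. H\"ormander's estimate \cite{Dem82}, with weight $\varphi_j+C|z|^2$ for a fixed $C$, therefore gives a smooth solution of $\db v_j=\db(\kappa_jr_j)$ on $X_j$ such that
\[
\int_{X_j}|v_j|^2e^{-\varphi_j}\lesssim\int_{X_j}|r_j\db\kappa_j+\kappa_j\db f|^2e^{-\varphi_j}\lesssim\delta_j^2\epsilon_j^2+O(\delta_j^\infty).
\]
Here $O(\delta_j^\infty)$ means $O(\delta_j^m)$ for every $m$. Put $g_j=\kappa_jr_j-v_j\in\OO(X_j)$, and $r_{j+1}=r_j-g_j$ on $X_{j+1}$. On $W_{j+1}$ we have $r_{j+1}=v_j$, so that
\[
\epsilon_{j+1}\lesssim\delta_j\epsilon_j+O(\delta_j^\infty).
\]
It follows that $\epsilon_j=O(\delta_j^\infty)$, and then that $\|g_j\|_{L^2(X_j)}=O(\delta_j^\infty)$.

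Since $X$ is nonsingular, finitely many functions $h_i$ from lemma \ref{OTlem} have no common zero on $X\cap L$. By theorem B, $\sum a_ih_i=1$ on $X$ near $L$, for some $a_i\in R$. Extending each $h_ig_j$ and combining the results, we get $G_j\in\OO(D_{t_j})$, equal to $g_j$ on $X_j$, with $\|G_j\|_{L^2}=O(\delta_j^\infty)$. As $D_{t_j}$ contains the $t_j/4$-neighborhood of $\Om$, the series $F=\sum G_j$ converges in $\Ai$.

Let $a\in E$. The set $W_j$ contains a ball of $X$ centered at $a$, of radius comparable to $t_j$. On this ball, the $L^2$ norm of $r_j$ and all derivatives of $\db r_j=\db f$ are $O(\delta_j^\infty)$. By the rescaled interior estimates for $\db$, each derivative of $r_j$ at $a$ tends to $0$. Since $r_j=f-\sum_{i<j}G_i$ on $X_j$, the theorem follows.
\end{proof}

\subsection{Examples}

\begin{exam}
Let $\Omega$ be the domain \eqref{exdom}, and let $\rho$ be the convex function that defines it. The plane $\{z_2=0\}$ is transversal to $\partial\Omega$. The plane $\{z_1=0\}$ and the $z_3$-axis meet $\Om$ only at $0$, while the point $(0,0,iy)$ is at distance $O(\Lambda(y))$ from $\Om$. So these two sets are not branchwise regular. The first is associated with $(z_1z_2)$, and the second is an embedded component of $(z_1z_2,z_2^2)$. By theorem \ref{main}, neither ideal is closed in $\Ai$. Their zero sets nevertheless satisfy \eqref{regsit}, because $|z_2|^2\leq\rho\lesssim d$ on $\{z_1=0\}$ near $\Om$.

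Next, let $V=\{z_1^2=z_2^3\}$. It is locally irreducible and is parametrized by $(s^3,s^2,z_3)$. In these parameters,
\[
\rho=\re s^3+|s|^4+|s|^6+(\re z_3)^2+\Lambda(\im z_3).
\]
The origin is the only critical point of this function on its zero set. Near the origin, one can lower $\rho$ by $cr^3$, with a fixed $c>0$, by moving $s$ at most a distance $r$: follow the gradient if $r\lesssim|s|$, and go to $s=-r/2$ otherwise. So $V$ satisfies \eqref{regsit}. By subsection \ref{unib}, $z_1^2-z_2^3$ has the division property, although the singular locus of $V$ is the $z_3$-axis.
\end{exam}

\begin{exam}
The hypothesis of finite type cannot be removed from theorem \ref{main}. Let $\Omega\subset\C^2$ be a smoothly bounded convex domain, given near $0$ by $\re w+e^{-1/|z|}<0$, such that $\Om\cap\{w=0\}=\{0\}$. The line $\{w=0\}$ violates \eqref{regsit}. We show that $w$ still has the division property in $\Ai$.

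Let $f\in\Ai$ satisfy $\partial_z^kf(0,0)=0$ for all $k$. Fix $m$. For $\tau=e^{-T}$, with $T$ at least some large $T_0$, put
\[
g_T(z)=\sum_{j\leq m}\frac{\tau^j}{j!}\,\partial_w^jf(z,-\tau)=\sum_ka_k(T)z^k,\qquad|z|\leq1/T.
\]
The derivative of $g_T$ in $T$ is $\tau^{m+1}\partial_w^{m+1}f(z,-\tau)/m!$. Put $\Theta_k(T)=e^{-mT}T^k$. Cauchy's inequalities give, uniformly in $k$,
\[
|a_k'(T)|\lesssim e^{-T}\Theta_k(T),\qquad|a_k(T_0)|\lesssim\Theta_k(T_0).
\]
Moreover $a_k(T)\to0$ as $T\to\infty$. The function $\Theta_k$ increases up to $k/m$ and then decreases. Integrating from $T_0$ if $T\leq k/m$, and from infinity otherwise, we get $|a_k(T)|\lesssim\tau^mT^k$ for all $k$.

Now let $(z,w)\in\Omega$ be close to $0$, and take $\tau=2|w|$. Then $|z|<1/(T+\log2)$, so $|g_T(z)|\lesssim T\tau^m$. Let $P$ be the Taylor polynomial of degree $m$ of $f(z,\cdot)$ at $-\tau$, so that $P(0)=g_T(z)$. Write
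\[
\frac fw=\frac{P-P(0)}{w}+\frac{P(0)+f-P}{w}.
\]
The first term is a polynomial in $w$ with bounded coefficients. The $j$th derivative in $w$ of the second term, at the given point, is $O(T\tau^{m-1-j})$. Taking $m=j+2$ shows that $\partial_w^j(f/w)$ is bounded. The same argument applies to each $\partial_z^if$. Hence $f/w\in\Ai$.
\end{exam}

\subsection{A question on singular extension}
In finite type, formal extension now holds in two situations: for arbitrary singularities under branchwise regularity (remark \ref{extrem}), and for submanifolds with no condition (theorem \ref{ext}). The proof of the latter breaks down when a branch that misses $\Om$ crosses a branch that meets it, since the weights $\varphi_j$ cannot tell them apart. We do not know the answer to the following question.

\begin{prob}
Let $\Omega$ be of finite type and let $\Psi$ be holomorphic near $\Om$. Suppose that $f\in C^\infty(\Om)^q$ and that the coefficients of $\db f$ are formally in the range of $\Psi$ at each point of $\Om$. Is there always $F\in\Ai^q$ such that $f-F$ is formally in the range of $\Psi$ at each point of $\Om$?
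\end{prob}

\end{document}
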